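\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\fg}{{\mathfrak{g}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}


\title[Levi-flat hypersurfaces through a nowhere minimal submanifold]
{Levi-flat hypersurfaces through a nowhere minimal submanifold:
a short proof of Lebl's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebl determined when a nowhere minimal generic real-analytic submanifold of
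codimension 2 lies in a possibly singular Levi-flat hypersurface.  He also
proved that the hypersurface is unique unless the submanifold is Levi-flat,
and that it exists whenever the submanifold is algebraic.  A short proof of
all three statements is given.  The structure theory of singular Levi-flat
hypersurfaces is replaced by a limit of transverse intersections, and the
theory of Segre sets by one substitution in normal coordinates.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem
of Lebl \cite[Theorem 1.1]{Lebl:nm}, which concerns the singular Levi-flat
hypersurfaces containing a given CR submanifold of codimension 2.

Our terminology follows \cite{BER:book} and \cite{Lebl:nm}, and all
submanifolds are real-analytic.  A submanifold $S \subset \C^N$ with local
defining functions $\sigma_1,\dots,\sigma_d$ is \emph{generic} if
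$\partial\sigma_1 \wedge \dots \wedge \partial\sigma_d \neq 0$.  Its
\emph{Levi form} at $p$ is the restriction of
$(\partial\bar\partial\sigma_1,\dots,\partial\bar\partial\sigma_d)$ to
$T^c_pS = T_pS \cap iT_pS$.  Whether this form is zero does not depend on the
choice of the $\sigma_j$, and it is zero at all points exactly when $T^cS$ is
involutive.  We call $S$ \emph{Levi-flat} if it is locally given by
$\Im Z_1 = \dots = \Im Z_d = 0$ in some holomorphic coordinates $Z$.  Let
$\fg(p) \subset T_pS$ be spanned by the values at $p$ of the real-analytic
sections of $T^cS$ and of their iterated brackets.  By Nagano's theorem
(\cite{Nagano}, \cite[Chapter 3]{BER:book}), through each $p \in S$ passes a
germ of a submanifold whose tangent space at each of its points $q$ is
$\fg(q)$.  This is the \emph{CR orbit} of $p$.  The submanifold $S$ is
\emph{nowhere minimal} if no orbit is open in $S$, that is, if
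$\fg(p) \neq T_pS$ for all $p$.

By a \emph{hypersurface} we mean a possibly singular set $H = \{\rho = 0\}$ of
real dimension $2N-1$, where $\rho$ is a real valued real-analytic function.
The set of points near which $H$ is a submanifold of that dimension is written
$H^*$, and $H$ is \emph{Levi-flat} if $H^*$ is.  A germ $H$ is
\emph{irreducible} if it is not the union of two smaller real-analytic germs.
A submanifold or hypersurface is \emph{real-algebraic} if it lies in a
real-algebraic set of its own dimension.

A generic submanifold $M$ of codimension 2 through the origin has
\emph{normal coordinates} $(z,w) \in \C^n \times \C^2$, $N = n+2$.  In them
$M$ is given by
\begin{equation} \label{eq:normal}
w = Q(z,\bar z,\bar w), \qquad
Q(z,0,\omega) \equiv Q(0,\zeta,\omega) \equiv \omega ,
\end{equation}
with $Q$ holomorphic.  We write $\pi(z,w) = w$.  Germs are taken at the origin
unless another point is named, and statements about them refer to small
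enough representatives.

\begin{thm}[Lebl] \label{mainthm}
Let $M$ be a germ of a nowhere minimal generic real-analytic submanifold of
codimension 2, with normal coordinates $(z,w)$.
\begin{enumerate}[(i)]
\item There is a germ of a Levi-flat hypersurface $H$ with
$M \subset \overline{H^*}$ if and only if $\pi(M)$ lies in a germ of a
hypersurface of $\C^2$.
\item If such germs $H$ exist and $M$ is not Levi-flat, then exactly one of
them is irreducible, and it is contained in all the others.
\item If $M$ is real-algebraic, then such an $H$ exists and can be defined by
a real polynomial.  In particular, the irreducible germ in (ii) is then
real-algebraic.
\end{enumerate}
\end{thm}

Uniqueness can only hold among irreducible germs, since a real hyperplane can
always be added to $H$.  This is how it is meant in \cite{Lebl:nm}, and how it
is restated in \cite{Lebl:ext} and \cite{Lebl:bnd}.

The proof in \cite{Lebl:nm} has two substantial ingredients.  The first is a
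structure theorem for the singular set of a Levi-flat hypersurface, which
builds on the study of Segre varieties by Burns and Gong \cite{BG}.  That
theorem was later sharpened in \cite{Lebl:sing}, and the Levi foliation near
singular points was described by Brunella \cite{Brunella} and by Shafikov and
Sukhov \cite{SS}, in each case by means of Segre varieties.  The second
ingredient is the theorem of Baouendi, Ebenfelt and Rothschild that iterated
Segre sets fill out the complexification of a CR orbit
\cite[Chapter 10]{BER:book}.  We are not aware of an earlier proof of
Theorem~\ref{mainthm} that avoids these ingredients.

We use neither of them.  In place of the first, we show that if $M$ lies in
$\overline{H^*}$ and in a nonsingular hypersurface $\{\Im f = 0\}$ not
contained in $H$, then part of $M$ is a $C^2$ limit of pieces of the slices
$H^* \cap \{\Im f = t\}$.  These pieces are Levi-flat, and hence so is $M$.
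In place of the second, we work at points of $M \cap \{z=0\}$, where it is
enough to put $\bar z = 0$ in \eqref{eq:normal}.  All three parts of the
theorem then become statements about the ideal of $\C^n \times \pi(M)$.

Several ideas are borrowed.  The cylinder $\C^n \times \pi(M)$, the fact that
holomorphic functions real on $M$ do not depend on $z$, and the use of the
Tarski--Seidenberg theorem come from \cite{Lebl:nm}.  Real valued holomorphic
functions near an orbit of maximal dimension appear in \cite{BER:craut}.
Spreading Levi-flatness over an irreducible hypersurface by divisibility is
due to Burns and Gong \cite{BG}.  We prove what we need of these results.
Apart from Nagano's theorem and normal coordinates, we take only the following
classical fact from CR geometry.

\begin{lemma} \label{frobenius}
Let $S$ be a generic submanifold, and let $D \subset TS$ be an involutive
real-analytic subbundle of corank 1 containing $T^cS$.  Then near each point
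of $S$ there is a holomorphic function $f$ that is real on $S$ and has
$df \neq 0$.  In particular, a nonsingular hypersurface with zero Levi form is
Levi-flat.
\end{lemma}

Indeed, the Frobenius theorem gives a real-analytic first integral of $D$ with
nonzero differential.  It is a real-analytic CR function, so it extends
holomorphically \cite[\S 1.7]{BER:book}.

The paper is arranged as follows.  The limit argument is in
\S\ref{sec:slices} and the computation in normal coordinates is in
\S\ref{sec:normal}.  Parts (i) and (ii) of Theorem~\ref{mainthm} are proved in
\S\ref{sec:ideal}, and part (iii) in \S\ref{sec:alg}.  In \S\ref{sec:ex} the
criterion is applied to an example.

\section{Intersections of Levi-flat hypersurfaces} \label{sec:slices}

The following proposition is our substitute for the structure theorem.  A
version in which $H$ is a $C^2$ hypersurface with boundary $M$ is in
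\cite[\S 2]{Lebl:ext}.  The treatment of the discriminant in the proof is the
usual first step toward the Puiseux theorem with parameters.

\begin{prop} \label{slices}
Let $f$ be holomorphic on an open set $U \subset \C^N$, with $df \neq 0$ and
with $L = \{\Im f = 0\}$ connected.  Let $M \subset L$ be a generic
submanifold of codimension 2 in $\C^N$ whose Levi form is not identically
zero.  If $H = \{\rho = 0\}$ is a Levi-flat hypersurface in $U$ and
$M \subset \overline{H^*}$, then $L \subset H$.
\end{prop}

\begin{proof}
Shrink $M$ so that its Levi form is nowhere zero.  Near a point of $M$ choose
real-analytic coordinates $(y,u,v) \in \R^{2N-2} \times \R \times \R$ with
$v = \Im f$ and $M = \{u=v=0\}$.  We use the following remark twice.  A
nonzero real-analytic germ $h(y,t)$, $t \in \R$, can be written $t^k h_1(y,t)$
with $h_1(y,0) \not\equiv 0$.  So after an arbitrarily small translation in
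$y$, it is $t^k$ times a unit.

Suppose that $L \not\subset H$.  As $L$ is connected,
$\rho(y,u,0) \not\equiv 0$, and we may assume that $\rho(y,u,0)$ is a power of
$u$ times a unit.  Apply the Weierstrass preparation theorem to $\rho$ and
discard repeated factors.  Then near the origin $H$ is the zero set of
\begin{equation*}
P(y,u,v) = u^m + \sum_{k=0}^{m-1} a_k(y,v) u^k, \qquad a_k(y,0) \equiv 0 ,
\end{equation*}
where the $a_k$ are real valued and real-analytic, and the discriminant
$\Delta(y,v)$ of $P$ is not identically zero.  Translating in $y$ once more,
we may assume that $\Delta$ is a power of $v$ times a unit.  Hence there is a
fixed ball $B \subset \C^{2N-2}$ centered at 0 such that $P(y,\cdot,t)$ has
simple roots for all $y \in B$ and all small real $t \neq 0$.  Since $B$ is
simply connected, for each such $t$ the roots are $m$ holomorphic functions on
$B$.  They tend to 0 uniformly as $t \to 0$, because the $a_k(\cdot,t)$ do.

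We have $0 \in \overline{H^*}$ and $\dim M < \dim H^*$, so there are points
$p_j = (y_j,u_j,t_j)$ of $H^* \setminus M$ tending to 0.  Here $t_j \neq 0$,
since $P(y,u,0) = u^m$.  Let $g_j$ be the holomorphic root of $P(y,\cdot,t_j)$
on $B$ with $g_j(y_j) = u_j$.  The root $\overline{g_j(\bar y)}$ has the same
value at $y_j$ and so equals $g_j$.  Thus $g_j$ is real for real $y$, and
\begin{equation*}
M_j = \{ u - g_j(y) = 0, \ v - t_j = 0 \}
\end{equation*}
is a submanifold of codimension 2 through $p_j$.  By the Cauchy estimates, the
2-jets at $p_j$ of these two defining functions converge to the 2-jets of $u$
and $v$ at 0.  Therefore, for large $j$, the submanifold $M_j$ is generic at
$p_j$ and its Levi form there is not zero.

On the other hand $P_u(p_j) \neq 0$, so near $p_j$ the submanifold $M_j$ is
the transverse intersection of $H^*$ and $\{v = t_j\}$.  Near $p_j$ we have
$H^* = \{\Im F = 0\}$ with $F$ holomorphic and $dF \neq 0$.  Thus $M_j$ has
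the pluriharmonic defining functions $\Im F$ and $\Im f - t_j$, and its Levi
form at $p_j$ is zero.  This is a contradiction.
\end{proof}

\section{Real valued holomorphic functions in normal coordinates}
\label{sec:normal}

From now on $M$ is as in Theorem~\ref{mainthm}.  By \eqref{eq:normal}, $M$
contains the points $(0,s)$ for small $s \in \R^2$, and its tangent space at
each of them is $\C^n \times \R^2$.  So $M$ is a graph
\begin{equation*}
M = \{ (z, s + i\varphi(z,s)) \}, \qquad \varphi(0,s) \equiv 0 ,
\end{equation*}
where $\varphi$ is an $\R^2$-valued real-analytic function on a product of
balls in $\C^n \times \R^2$.  If $\varphi \equiv 0$, then $M = \{\Im w = 0\}$
is Levi-flat.  Otherwise $\varphi(\cdot,s) \not\equiv 0$ for a dense set of
$s$.

\begin{lemma} \label{firstint}
Suppose that $\varphi(\cdot,s) \not\equiv 0$, and let $p = (0,s)$.  Then the
Levi form of $M$ does not vanish identically near $p$.  Moreover, near $p$ the
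submanifold $M$ lies in a hypersurface
\begin{equation*}
L_s = \{ (z,w) \mid \Im f(w) = 0 \} ,
\end{equation*}
where $f$ is a holomorphic function of $w$ alone and $df \neq 0$.
\end{lemma}

\begin{proof}
Suppose that $\fg(p) = T^c_pM$.  Then the orbit of $p$ has dimension $2n$, so
its tangent space at each of its points $q$ is $T^c_qM$.  It is therefore a
complex manifold, tangent at $p$ to $\C^n \times \{0\}$, and we can write it
as $w = h(z)$ with $h$ holomorphic and $h(0) = s$.  As it lies in $M$, we have
$h(z) = Q(z,\zeta,\bar h(\zeta))$ for $\zeta = \bar z$, and hence for all
small $z$ and $\zeta$.  Putting $\zeta = 0$ gives $h \equiv s$.  This means
that $\varphi(\cdot,s) \equiv 0$, contrary to the hypothesis.

So $\dim \fg(p) \geq 2n+1$, which proves the first claim.  The inequality
persists near $p$, and it is an equality because $M$ is nowhere minimal.  Thus
near $p$ the spaces $\fg(q)$ form an involutive real-analytic subbundle of
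corank 1.  Lemma~\ref{frobenius} gives a holomorphic $f(z,w)$ near $p$, real
on $M$, with $df \neq 0$.  The identity
\begin{equation*}
f\bigl(z,Q(z,\zeta,\omega)\bigr) = \bar f(\zeta,\omega)
\end{equation*}
holds at the points $(z,\zeta,\omega) = (z,\bar z,\bar w)$ with $(z,w) \in M$
near $p$.  These form a maximally totally real submanifold of $\C^{2n+2}$, so
the identity holds in a neighbourhood of $(0,0,s)$.  Putting $\zeta = 0$ gives
$f(z,\omega) = \bar f(0,\omega)$, which does not depend on $z$.
\end{proof}

We parametrize the cylinder $\C^n \times \pi(M)$ by
\begin{equation} \label{eq:psi}
\Psi(\xi,z,s) = \bigl(\xi, s + i\varphi(z,s)\bigr), \qquad
(\xi,z,s) \in \C^n \times \C^n \times \R^2 .
\end{equation}
Taking $\xi = z$ shows that the image of any neighbourhood of 0 contains the
germ $M$.

\begin{defn} \label{flatpar}
A germ of a real-analytic map $(\R^k,0) \to (\C^N,0)$ is a \emph{flat
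parametrization} if every neighbourhood of 0 contains a nonempty open set that
is mapped submersively onto a nonsingular Levi-flat hypersurface.
\end{defn}

\begin{cor} \label{psiflat}
If $\varphi \not\equiv 0$, then the map \eqref{eq:psi} is a flat
parametrization.
\end{cor}

\begin{proof}
The rank of $\Psi$ is $2N-2 + \rank d_z\varphi$, where $d_z$ is the real
differential in $z$.  Since $\varphi(0,s) \equiv 0$ and
$\varphi \not\equiv 0$, this is at least $2N-1$ on a dense open set.  By
Lemma~\ref{firstint}, there are arbitrarily small $s$ for which $\Psi$ maps a
neighbourhood of $(0,0,s)$ into the Levi-flat submanifold $L_s$ of dimension
$2N-1$.  On a dense open part of that neighbourhood, $\Psi$ is then a
submersion onto an open subset of $L_s$.
\end{proof}

\section{Levi-flat hypersurfaces containing the submanifold} \label{sec:ideal}

To cover the analytic and algebraic cases together, let $R$ be either the ring
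of germs at 0 of real valued real-analytic functions on $\C^N = \R^{2N}$, or
the ring of real polynomials.  The \emph{size} of a nonzero element of $R$ is
its order of vanishing at 0 in the first case, and its degree in the second.
We recall a standard lemma together with its proof.

\begin{lemma} \label{coprime}
Suppose that $r \in R$ is irreducible and does not divide $g \in R$.  Then in
some neighbourhood of 0 the set $\{r = g = 0\}$ contains no submanifold of
codimension 1.
\end{lemma}

\begin{proof}
Take suitable real linear coordinates $(x,t) \in \R^{2N-1} \times \R$,
multiply $r$ by a unit, and replace $g$ by its remainder modulo $r$, using the
Weierstrass theorems in the analytic case.  We may then assume that
$r, g \in R'[t]$, where $R'$ is the corresponding ring in the variables $x$,
that $r$ is monic and irreducible in $R'[t]$, and that $g$ is nonzero and of
lower degree in $t$.  By Gauss's lemma $r$ and $g$ are coprime over the
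fraction field of $R'$.  So $ar + bg = c$ for some $a,b \in R'[t]$ and some
nonzero $c \in R'$.

Let $S \subset \{r=g=0\}$ be a submanifold of codimension 1 close to 0.  Its
projection to the $x$-space lies in $\{c=0\}$, which has no interior.  Hence
$\partial/\partial t$ is everywhere tangent to $S$, and $S$ contains a segment
parallel to the $t$-axis.  This is impossible, since $r$ is monic in $t$.
\end{proof}

\begin{prop} \label{ideal}
Let $\Psi$ be any flat parametrization, and suppose that the ideal
\begin{equation*}
I = \{ g \in R \mid g \circ \Psi \equiv 0 \}
\end{equation*}
is not zero.  Then $I$ is a prime ideal generated by one element $r$, the germ
$H = \{r=0\}$ is a Levi-flat hypersurface, and $\Psi$ maps a neighbourhood of
0 into $\overline{H^*}$.
\end{prop}

\begin{proof}
The ideal is prime because real-analytic germs form an integral domain.  Let
$r$ be a nonzero element of $I$ of least size.  A proper factor of $r$ has
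smaller size, so $r$ is irreducible.  Any $g \in I$ vanishes, together with
$r$, on the hypersurfaces of Definition~\ref{flatpar}, and these occur in
every neighbourhood of 0.  Thus $I = (r)$ by Lemma~\ref{coprime}.

As $r(0) = 0$, some first order partial derivative $r'$ of $r$ is nonzero and
of smaller size, so $r' \notin I$.  Near 0, the set
$\{r' \circ \Psi \neq 0\}$ is therefore dense, and $\Psi$ maps it into $H^*$.
Hence $H$ is a hypersurface, and $\Psi$ maps a neighbourhood of 0 into
$\overline{H^*}$.

Finally, consider the form
$\Lambda = \partial r \wedge \bar\partial r \wedge \partial\bar\partial r$ on
$\C^N$.  At a point of $H$ where $dr \neq 0$, it vanishes exactly when the
Levi form of $H$ does.  It also vanishes wherever $dr = 0$.  So $\Lambda$
vanishes at all points of the hypersurfaces of Definition~\ref{flatpar}.  By
the identity principle, the real and imaginary parts of its coefficients
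belong to $I = (r)$.  Consequently, near 0 the Levi form of $H^*$ vanishes
wherever $r' \neq 0$.  By Lemma~\ref{coprime} such points are dense in $H^*$
near 0.  So the Levi form of $H^*$ vanishes identically there, and $H$ is
Levi-flat by Lemma~\ref{frobenius}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, parts (i) and (ii)]
If $\varphi \equiv 0$, then $M$ is Levi-flat, and the equation $\Im w_1 = 0$
shows that both conditions in (i) hold.  So let $\varphi \not\equiv 0$.  Let
$\Psi$ be the flat parametrization \eqref{eq:psi}, and let $I$ be its ideal in
the ring of real-analytic germs.  We show that each condition in (i) is
equivalent to $I \neq 0$.

The defining function of a hypersurface containing $\pi(M)$, regarded as a
function of $(z,w)$, is a nonzero element of $I$.  Conversely, expand a
nonzero element of $I$ in powers of $\Re z$ and $\Im z$.  Since $\xi$ is a
free variable in \eqref{eq:psi}, every coefficient is a function of $w$
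vanishing on $\pi(M)$.  The zero set of a nonzero coefficient contains
$\pi(M)$, and it has dimension 3 because $(z,s) \mapsto s + i\varphi(z,s)$ has
rank at least 3 on a dense set.

If $I \neq 0$, then Proposition~\ref{ideal} gives $I = (r)$ and a Levi-flat
hypersurface $H_0 = \{r=0\}$ with $M \subset \overline{H_0^*}$.  Conversely,
let $H = \{\rho=0\}$ be any germ of a Levi-flat hypersurface with
$M \subset \overline{H^*}$.  Fix representatives for which this holds, and a
small ball about 0 on which $\rho \circ \Psi$ is defined.  Choose $(0,0,s)$ in
this ball with $\varphi(\cdot,s) \not\equiv 0$.  By Lemma~\ref{firstint} and
Proposition~\ref{slices}, $\rho$ vanishes on $L_s$ near $(0,s)$.  So
$\rho \circ \Psi$ vanishes near $(0,0,s)$, and hence on the whole ball.  Thus
$\rho$ is a nonzero element of $I$.  This proves (i).

We have also shown that $r$ divides $\rho$, so $H_0 \subset H$.  The germs
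vanishing on $H_0$ form the prime ideal $I$, so $H_0$ is irreducible.  Write
$\rho = r^k\sigma$ with $k \geq 1$ and $\sigma \notin I$.  Then
$H = H_0 \cup \{\sigma=0\}$, and $\{\sigma = 0\}$ does not contain $H_0$.  If
$H$ is irreducible, it follows that $H = H_0$.  This proves (ii).
\end{proof}

\section{The algebraic case} \label{sec:alg}

Recall that a \emph{Nash} map is a real-analytic map whose components are
algebraic functions.  Such maps are closed under composition and under the
implicit function theorem.  By the Tarski--Seidenberg theorem, the image of a
small ball under a Nash map is semialgebraic.  See
\cite[Chapters 2 and 8]{BCR}.

\begin{proof}[Proof of Theorem \ref{mainthm}, part (iii)]
Let $Z$ be the coordinates in which $M$ is real-algebraic.  The claim does not
involve normal coordinates, so we are free to use those given by the standard
construction \cite[\S 4.2]{BER:book}, which runs as follows.  After a complex
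linear change of $Z$, the submanifold is a graph
$\Im w'' = \phi(z,\Re w'')$, where $\phi$ is Nash and vanishes to second order
at 0.  After the substitution $w'' = w' + i\phi(0,w')$, the implicit function
theorem gives an equation $w' = Q'(z,\bar z,\bar w')$ for $M$ with
$Q'(0,0,\omega) \equiv \omega$.  The substitution $w' = Q'(z,0,w)$ then gives
normal coordinates.  Each step is Nash.  Hence $\varphi$ is Nash, and $Z$ is a
Nash function of $(z,w)$.

If $\varphi \not\equiv 0$, let $\Psi$ be the map \eqref{eq:psi}.  If
$\varphi \equiv 0$, let $\Psi$ be the inclusion of $\{\Im w_1 = 0\}$.  In
either case, when written in the coordinates $Z$, the map $\Psi$ is a flat
parametrization, it is Nash, and the image of any neighbourhood of 0 contains
the germ $M$.  Its rank is less than $2N$ on an open set, and therefore
everywhere.  So the image of a small ball is a semialgebraic set, and it has
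no interior by Sard's theorem.  Such a set lies in the zero set of a nonzero
polynomial, namely the product of the nonzero polynomials used to describe it.
Thus Proposition~\ref{ideal} applies with $R$ the ring of real polynomials in
$\Re Z$ and $\Im Z$, and it gives the required $H$.
\end{proof}

\section{Example} \label{sec:ex}

The condition in Theorem~\ref{mainthm}(i) can fail.  For $\lambda > 0$, Lebl
\cite{Lebl:nm} considers the nowhere minimal submanifold
$M_\lambda \subset \C^3$ given in normal coordinates by
\begin{equation*}
w_1 = e^{-i\abs{z}^2}\bar w_1, \qquad w_2 = e^{-i\lambda\abs{z}^2}\bar w_2 .
\end{equation*}
His conclusion about Levi-flat hypersurfaces through $M_\lambda$ can be read
off from the projection.  This consists of the points
$(ae^{-i\theta}, be^{-i\lambda\theta})$, where $a$ and $b$ are real and
$\theta = \abs{z}^2/2$.  If $\lambda = \mu/\nu$ with $\mu$ and $\nu$ positive
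integers, then $\Im (w_1^\mu \bar w_2^\nu)$ vanishes on $\pi(M_\lambda)$, so
$H$ exists.

Now let $\lambda$ be irrational, and suppose that a convergent series
$\sum c_{jklm} w_1^j \bar w_1^k w_2^l \bar w_2^m$ vanishes on
$\pi(M_\lambda)$.  Taking the coefficient of $a^\alpha b^\beta$ gives
\begin{equation*}
\sum_{j+k=\alpha,\ l+m=\beta} c_{jklm}\,
e^{i(k-j+\lambda(m-l))\theta} = 0
\end{equation*}
for all small $\theta \geq 0$.  The frequencies in this finite sum are
distinct, so every $c_{jklm}$ is zero.  Hence no germ of a Levi-flat
hypersurface $H$ satisfies $M_\lambda \subset \overline{H^*}$.

\end{document}
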